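\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{define}{Definition}
\newtheorem{theo}[define]{Theorem}
\newtheorem{cor}[define]{Corollary}
\newtheorem{lem}[define]{Lemma}
\newtheorem{prob}[define]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lau}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\ord}{\operatorname{ord}}

\title{\LARGE\bf On the problem of reconstructing an entire dynamical network from two of its nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of linear dynamical systems is driven by unmeasured, mutually uncorrelated noises, and only the spectral density of some of its signals is known. Existing guarantees for its reconstruction require the hidden nodes to be absent, few, or arranged in a special way. We prove that two measured nodes can be enough, whatever the size of the network. Consider a strongly connected network whose links are generic rational functions of order at least eight and whose noise spectra are generic rational functions of any order. The $2\times2$ spectral density of any two nodes determines the number of hidden nodes, the directed graph, every transfer function and every noise spectrum, up to the units of the hidden signals. Precisely, every other network with the same measured spectrum has strictly more parameters. The competing networks may have any graph and any orders, and need not be generic or causal. The result extends to all graphs in which no source component is screened from the sensors by a single node. One sensor does not suffice, and the statement fails for links of order one.
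\end{abstract}

\section{Introduction}
In neuroscience, gene regulation and power systems, the structure of a network often has to be inferred from its spontaneous fluctuations. Usually only a small part of the system is recorded, and even the number of the remaining nodes is unknown. It is therefore important to know how much of a network must be measured in order to determine all of it.

The case where every node is measured has been studied at length. Trees are reconstructed in \cite{MatInn10}. In \cite{MatSal12}, Materassi and Salapaka show that the Wiener filter of a node involves only its parents, children and co-parents, even when there are loops. This gives the undirected kin graph, and the directed graph when the links are strictly causal. In \cite{TalDek20} the spurious links are removed for a class of physical networks, and in \cite{DimMat21} direct feedthroughs are treated. In \cite{HayYua17} the dependencies among the measured signals are shown to be unique under a minimum phase assumption.

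Less is known when there are hidden nodes. They are recovered in trees in \cite{TalDek18,SepMat20}. Loops are allowed in \cite{ZorSep16,VeeDod22}, where the inverse spectrum is split into a sparse part and a low-rank part; this requires the hidden nodes to be few compared with the measured ones. For vector autoregressions, \cite{GeiZha15} allows at most as many hidden components as measured ones, and \cite{SalEte18} restricts the hidden paths. In \cite{ReiWah24}, separation statements and some causal effects are derived from the rational spectral density. Families of networks that partial measurements cannot distinguish are described in \cite{GilLi26}.

Partial measurements are a serious obstacle even when the graph is known. If every node is excited and the orders of the links are unrestricted, the number of sensors must be at least the largest out-degree \cite{HenGev19}. With partial excitation, a locally unique solution need not be globally unique \cite{Han26}.

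In this paper it is shown that the situation changes when the finite order of the dynamics is exploited. \emph{A generic strongly connected network with links of order at least eight is the unique most parsimonious explanation of the spectrum of any two of its nodes.} No bound on the number of hidden nodes, on the degrees or on the loops is imposed, and the orders need not be known. The general statement is Theorem~\ref{thm:main}. It is a uniqueness theorem, and no efficient algorithm is claimed.

At a single frequency, a $2\times2$ spectrum consists of four real numbers, so the proof must use the way in which different frequencies are tied together. It has two parts. First, the variations of the dynamics that leave the spectrum unchanged are determined in a space slightly larger than the tangent space of the model. It follows that any correspondence between two equally parsimonious explanations acts frequency by frequency. Second, such a correspondence is shown, by counting zeros and poles, to match links with links.

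Several ideas are borrowed. The doubled graph comes from trek separation \cite{SulTal10}, and a rank computation at the network with zero gains appears in \cite{AmeDet20}. Tangent spaces are used to prove global uniqueness of tensor decompositions in \cite{ChiOtt12}. The addition of weak poles imitates the attachment of rational tails to a curve \cite{GraHar03}. The use of numerators and denominators as coordinates is suggested by \cite{Cox95}.

Section~\ref{sec:examples} gives examples that motivate the hypotheses. Sections~\ref{sec:prelim} and~\ref{sec:problem} contain the definitions and the problem. Sections~\ref{sec:variations} and~\ref{sec:locality} contain the first part of the proof, and Section~\ref{sec:unique} the second. Section~\ref{sec:algorithm} discusses reconstruction from inexact spectra.

\medskip
\noindent{\bf Notation:}\\
$s:=z+z^{-1}$;\\
$W^*(z):=W(1/z)^T$;\\
$\I$: the identity matrix; $\one_i$: its $i$-th column;\\
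$a\wedge b$: the list of $2\times2$ minors of two vectors, which is zero exactly when they are parallel;\\
$\mathcal P_d$: the polynomials of degree at most $d$;\\
$\An(i)$: the ancestors of the node $i$, including $i$; $\out(i)$: its number of children;\\
$\Qb$: the field of algebraic numbers.

\medskip
The model is the linear dynamic graph of \cite{MatSal12}, with opposite edges allowed. A \emph{network} $\G$ has a directed graph $G=(V,E)$ without self-loops, a set $O\subseteq V$ of $m$ measured nodes, and dynamics
\[
 x_j=\eta_j+\sum_i H_{ji}(z)x_i .
\]
The real-rational function $H_e=H_{ji}$ is nonzero exactly when $e=(i\to j)$ is an edge. Both $H$ and $T:=(\I-H)^{-1}$ have no poles on the unit circle, and they may be non-causal. The noises $\eta_v$ are mutually uncorrelated. Their spectra $\varphi_v$ are rational in $s$ and positive on the circle. Every node is assumed to have a directed path to $O$, since other nodes leave no trace in the measurements. With $\Sigma:=\operatorname{diag}(\varphi_v)$, the spectrum of $x$ is $\Phi=T\Sigma T^*$, and its $O\times O$ block is denoted by $\Phi_O$.

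The \emph{order} of a rational function is the larger of the degrees of its coprime numerator and denominator. Let $d_e$ be the order of $H_e$ in $z$, and $k_v$ the order of $\varphi_v$ in $s$. Multiplying a hidden signal by a nonzero constant does not change $\Phi_O$. Thus the \emph{number of parameters} of $\G$ is
\begin{equation}\label{eq:p}
 p(\G):=\sum_e(2d_e+1)+\sum_v(2k_v+1)-|V\setminus O|=N+|E|+m,
 \qquad N:=2\sum_e d_e+2\sum_v k_v .
\end{equation}

\section{Illustrative examples}\label{sec:examples}

\subsection{An explanation without hidden nodes}
Let $O=\{1,2\}$. Every $\Phi_O$ is produced by the single edge $1\to2$, with the Wiener filter $H_{21}=\Phi_{21}/\Phi_{11}$ and with $\varphi_1=\Phi_{11}$, $\varphi_2=\Phi_{22}-\Phi_{21}\Phi_{12}/\Phi_{11}$. Hence hidden nodes can only be recovered with the help of a principle of parsimony, as in realization theory.

\subsection{A single sensor}
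If $m=1$, the function $\Phi_O$ has order at most $N/2$ in $s$ (Lemma~\ref{lem:poles}). It is the spectrum of an isolated node with at most $N+1$ parameters. By \eqref{eq:p}, a network with at least one edge is never the most parsimonious explanation of one signal.

\subsection{A hidden source with one child}
Let $i$ be hidden, with no parents and with only one child $j$. Delete $i$ and replace $\varphi_j$ by $\varphi_j+H_{ji}H_{ji}^*\varphi_i$. This preserves $\Phi_O$, does not increase $N$, and removes an edge. Thus some condition on the graph is needed, whatever the orders.

\subsection{Links of order one}
Consider $1\to3\to2$ with $O=\{1,2\}$, white noises, and
\[
 H_{31}=c\,\frac{z-\zeta_1}{z-\rho_1},\qquad H_{23}=\frac{z-\zeta_2}{z-\rho_2}.
\]
The matrix $\Phi_O$ is determined by $\varphi_1$, by $H_{23}H_{31}$ and by
\[
 \varphi_2+\varphi_3H_{23}H_{23}^*
 =\varphi_2+\varphi_3\frac{\zeta_2}{\rho_2}
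 +\varphi_3\frac{(1-\zeta_2\rho_2)(1-\zeta_2/\rho_2)}{1+\rho_2^2-\rho_2s}.
\]
If $\zeta_1$ is close to $\zeta_2\ne\rho_2^{\pm1}$, the two zeros can be exchanged and the effect compensated by a small change of $\varphi_2,\varphi_3$. Thus uniqueness fails on an open set, and some lower bound on the orders is needed.

\section{Preliminary definitions}\label{sec:prelim}
The arguments below are algebraic. In the proofs, networks may have complex coefficients, subject only to $H_e\neq0$, $\varphi_v\ne0$ and $\det(\I-H)\neq0$ as rational functions. The operation $*$ does not conjugate coefficients.

\begin{define}[Structure, genericity, equivalence]
The structure of a network consists of $G$, $O$ and the orders. A network is generic if each $H_e$ and $\varphi_v$ has a monic denominator of degree equal to its order, and all the remaining coefficients of the numerators and denominators are algebraically independent over $\Q$. Two networks are equivalent if they differ only by a relabeling of the hidden nodes and a constant rescaling of the hidden signals.
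\end{define}
For each structure, Lebesgue almost every choice of coefficients is generic.

\begin{define}[Screening]
A node $v$ screens a set of nodes if it lies on every directed path from that set to $O$, paths of length zero included. A source component is a strongly connected component with no incoming edge. The pair $(G,O)$ is unscreened if no node $v$ screens a source component other than $\{v\}$.
\end{define}
By Menger's theorem, this asks that each source component with several nodes have two disjoint paths to $O$, and that each hidden node without parents have two paths to $O$ sharing only their first node. Nothing is asked of the other nodes.

\begin{define}[Doubled graph]
The doubled graph has vertices $v$ and $v^*$ for $v\in V$. Those with $v\in O$ are its terminals. Its arcs are called wires. An edge $e=(i\to j)$ gives two link wires: $e$ from $i$ to $j$ with weight $H_e(z)$, and its mirror $e^*$ from $j^*$ to $i^*$ with weight $H_e(1/z)$. A node $v$ gives a noise wire from $v^*$ to $v$ with weight $\varphi_v$, which is its own mirror.
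\end{define}
A wire $w$ has tail $w^-$, head $w^+$ and weight $h_w$. Its order in $z$ is denoted by $d_w$, so that $\sum_wd_w=N$. If $A$ is the weighted adjacency matrix, then
\begin{equation}\label{eq:R}
 A=\begin{pmatrix}H&\Sigma\\0&H^*\end{pmatrix},\qquad
 R:=(\I-A)^{-1}=\begin{pmatrix}T&\Phi\\0&T^*\end{pmatrix},\qquad
 \frac{\partial R_{xx'}}{\partial h_w}=R_{xw^+}R_{w^-x'} .
\end{equation}
Define the column $a_v:=T_{Ov}$ and the row $b_v:=\Phi_{vO}$. For $e=(i\to j)$, the derivatives of $\Phi_O$ with respect to $h_e$ and $h_{e^*}$ are $a_jb_i$ and $b_i^*a_j^*$. The derivative with respect to $\varphi_v$ is $a_va_v^*$. In a generic network $a_v$, $b_v$ and $\Phi_{vv}$ are nonzero, as is seen by specializing to small positive constant weights.

\begin{define}[Flows and gauge]
A flow is an integer vector $\lambda=(\lambda_w)$ that is conserved at every non-terminal vertex. Its gain is $\mu_\lambda:=\prod_wh_w^{\lambda_w}$. A gradient is a vector $(\pi_{w^+}-\pi_{w^-})_w$ with $\pi=0$ on the terminals. Two nowhere zero weightings $h,\psi$ of the wires, with values in a field, are gauge equivalent if $\psi_w=g_{w^+}h_w/g_{w^-}$ for some $g$ equal to $1$ on the terminals.
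\end{define}
The gradients are the vectors orthogonal to all flows. Two weightings are gauge equivalent exactly when they have the same gains: normalize both to $1$ on a spanning forest rooted at the terminals. In that case they give the same $R_{OO^*}=\Phi_O$ and the same $\det(\I-A)$.

The hypothesis on the graph is used only through the next lemma.

\begin{lem}\label{lem:graph}
Let $(G,O)$ be unscreened.
\begin{itemize}
\item[(a)] In a generic network of any orders, $a_j\wedge b_i^*\ne0$ for all $i$ whenever $j$ has a parent, and $b_i\wedge b_u\neq0$ whenever $i\ne u$.
\item[(b)] A nonzero gradient has at least three nonzero entries.
\end{itemize}
\end{lem}
\begin{proof}
First observe that
\begin{equation}\label{eq:screen}
 \text{if $v$ screens $\An(u)$, then $v=u$ and $u$ has no parents.}
\end{equation}
Indeed, $\An(u)$ contains a source component, which must be $\{v\}$. So $v$ has no parents, and it can lie on a path starting at $u$ only if $v=u$.

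(a) By specialization it suffices to consider constant weights, regarded as indeterminates. If no node screens a set $S$, Menger's theorem gives two disjoint paths from $S$ to $O$. Giving weight one to their edges and zero to the others shows that the vectors $a_x$, $x\in S$, are not all parallel.

By \eqref{eq:screen}, this applies to $S=\{j\}\cup\An(i)$. Hence $a_j\wedge b_i^*=\sum_{x\in\An(i)}\varphi_xT_{ix}\,a_j\wedge a_x$ is nonzero.

It also applies to $S=\An(i)\cup\An(u)$. The vectors $(T_{ix},T_{ux})$, $x\in S$, are nonzero and not all parallel either. If two partitions of a set both have at least two classes, some pair is separated by both. So there are $x,x'\in S$ that are non-parallel in both families. By the Cauchy--Binet formula, the coefficient of $\varphi_x\varphi_{x'}$ in $b_i\wedge b_u$ is nonzero.

(b) Let $X$ be a nonempty set of hidden nodes. Some edge $i\to j$ leaves $X$. If it were the only edge with exactly one end in $X$, then $j$ would screen $\An(i)\subseteq X$, contrary to \eqref{eq:screen}. So there are at least two such edges. Now let $X\cup Y^*$ be the set where $\pi$ takes a given nonzero value. If $X$ and $Y$ are both nonempty, at least four link wires have exactly one end in this set. Otherwise, at least two link wires and one noise wire do.
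\end{proof}

The next lemma identifies the poles of the measured spectrum. Let $q_w(z)$ be the denominator of $h_w$ as a function of $z$, and put
\[
 \Pi(z):=\det(\I-A(z))\prod_wq_w(z).
\]

\begin{lem}\label{lem:poles}
For every network, $\Pi$ and the entries of $\Pi\Phi_O$ belong to $\mathcal P_N$. For a generic network on any graph, $\Pi$ has $N$ simple zeros, and they are exactly the poles of $\Phi_O$ in $\C$.
\end{lem}
\begin{proof}
The first claim holds because every minor of $\I-A$ is affine in each weight. The second is a Zariski open condition defined over $\Q$, so one example suffices. Start from generic constant weights. Add $d_e$ terms $\eps/(z-\rho)$ to each $H_e$ and $k_v$ terms $\eps/(s-\rho)$ to each $\varphi_v$, with generic points $\rho$. By \eqref{eq:R}, the coefficient of $\eps$ in $\Phi_O$ has nonzero residues at $N$ distinct points. Integration over small circles shows that $\Phi_O$ has a pole near each of them for small $\eps\ne0$.
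\end{proof}

\section{Problem formulation}\label{sec:problem}
\begin{prob}
The spectrum $\Phi_O$ of a network $\G$ is given, while the hidden nodes, the graph and the orders are unknown. Decide whether every network $\G'$ with the same measured nodes, the same spectrum $\Phi_O$ and $p(\G')\le p(\G)$ is equivalent to $\G$.
\end{prob}
A positive answer will be obtained under the hypothesis
\begin{equation}\tag{H}\label{H}
 \text{$\G$ is generic, \ $m\ge2$, \ $(G,O)$ is unscreened, \ and \ $d_e\ge8$ for every edge.}
\end{equation}

\section{Variations that preserve the spectrum}\label{sec:variations}
A \emph{variation} $\delta$ assigns a rational function $f_e(z)$ to each edge and a rational function $g_v(s)$ to each node. It acts on the weights by $\delta h_e=f_e$, $\delta h_{e^*}=f_e^*$, $\delta\varphi_v=g_v$, and on functions of the weights by the chain rule. In the next definition, $q_v$ is the denominator of $\varphi_v$ as a function of $s$.

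\begin{define}[Ordinary and extended variations]
A variation is ordinary if $f_e\in q_e^{-2}\mathcal P_{2d_e}$ and $g_v\in q_v^{-2}\mathcal P_{2k_v}$. It is extended if $f_e\in z^{-1}q_e^{-2}\mathcal P_{2d_e+2}$ and $g_v\in q_v^{-2}\mathcal P_{2k_v+1}$. The space of extended variations with $\delta\Phi_O=0$ is denoted by $\mathcal N(\G)$.
\end{define}
By coprimality, the ordinary variations are exactly those obtained by varying the coefficients. If $\delta$ is ordinary, then $\delta$ and $s\delta$ are extended.

Let $\Lau:=\operatorname{span}\{z^{-1},1,z\}$. Choose $\gamma_v\in\Lau$, with $\gamma_v=0$ on $O$, and set
\[
 f_{i\to j}=(\gamma_j-\gamma_i)H_{ji},\qquad g_v=(\gamma_v+\gamma_v^*)\varphi_v .
\]
These \emph{gauge variations} form a subspace of $\mathcal N(\G)$ of dimension $3|V\setminus O|$. They satisfy $\delta b_v=\gamma_vb_v$, and $\delta\mu_\lambda=0$ for every flow. The aim of this section is to show that $\mathcal N(\G)$ contains nothing else.

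The tool is the addition of weak poles. Consider a network $\G_0$ whose denominators have full degree and simple nonzero roots, and whose vectors $a_v,b_v$ are nonzero. Form $\G_\eps$ by adding finitely many terms $\eps/(z-\rho)$ to links and $\eps/(s-\rho)$ to noise spectra. Each term creates two reciprocal \emph{new poles} in the doubled graph. They are chosen distinct, and different from $0$, from $\pm1$, from the poles of the old weights and of $R$, and from the zeros of the vectors $a_v,b_v$. At a new pole $\zeta$, exactly one weight $h_w$ has a singular term. It equals $\eps/y$, where $y$ is a local coordinate at $\zeta$.

The extended variations of $\G_\eps$ are those of $\G_0$, plus an arbitrary $\alpha/y+\beta/y^2$ for each added term. This space does not depend on $\eps$. A subspace cut out by linear equations rational in $\eps$ has constant dimension for all but finitely many $\eps$. It has a basis that is rational in $\eps$, and regular and linearly independent at $\eps=0$. The span of the values at $\eps=0$ is called its \emph{limit}.

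\begin{lem}\label{lem:weak}
Let $\delta(\eps)\in\mathcal N(\G_\eps)$ be rational in $\eps$ and regular at $0$. Then $\delta:=\delta(0)$ belongs to $\mathcal N(\G_0)$. For each new pole $\zeta$, on a wire $w$, there is a scalar $\alpha$ such that, for all vertices $x,x'$, the coefficient of $\eps$ in $\delta(\eps)R_{xx'}$ has the principal part
\begin{equation}\label{eq:principal}
 y^{-1}\big[(\delta+\alpha)(R_{xw^+}R_{w^-x'})\big](\zeta).
\end{equation}
The bracket is computed in $\G_0$. In particular,
\begin{equation}\label{eq:direction}
 \big[(\delta+\alpha)(R_{Ow^+}R_{w^-O^*})\big](\zeta)=0 .
\end{equation}
\end{lem}
\begin{proof}
Let $(\alpha_0+\alpha_1\eps+\dots)/y+(\beta_0+\beta_1\eps+\dots)/y^2$ be the singular part of $\delta(\eps)h_w$ at $\zeta$. The matrix $M=R_{Ow^+}R_{w^-O^*}$ of $\G_0$ is regular and nonzero at $\zeta$. At order zero in $\eps$, the identity $\delta(\eps)\Phi_O=0$ says that $(\alpha_0/y+\beta_0/y^2)M$ is regular. So $\alpha_0=\beta_0=0$ at every new pole, and $\delta\in\mathcal N(\G_0)$.

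By \eqref{eq:R} and the symmetry of second derivatives, the coefficient of $\eps$ in $\delta(\eps)R_{xx'}$ is
\[
 (\alpha_1/y+\beta_1/y^2)R_{xw^+}R_{w^-x'}+y^{-1}\delta(R_{xw^+}R_{w^-x'})
\]
up to terms regular at $\zeta$. The measured entries force $\beta_1=0$. The claims follow with $\alpha=\alpha_1$.
\end{proof}

For a wire $e=(i\to j)$, equation \eqref{eq:direction} reads $(\delta+\alpha)(a_jb_i)=0$ at $\zeta$. Therefore
\begin{equation}\label{eq:test}
 (\delta a_j\wedge a_j)(\zeta)=0,\qquad(\delta b_i\wedge b_i)(\zeta)=0 .
\end{equation}
Thus each weak pole tests the direction of $b_i$ at one frequency. The next lemma bounds what remains when some of these directions are fixed at all frequencies. For $O\subseteq I\subseteq V$, define
\[
 \mathcal N_I(\G):=\{\delta\in\mathcal N(\G):\ \delta b_i\wedge b_i=0\text{ identically, for all }i\in I\},
 \qquad t_i:=3\out(i)+2 .
\]

\begin{lem}\label{lem:three}
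If $(G,O)$ is unscreened, there is a network $\G_1$ on it, with white noises and with links having three simple nonzero poles, such that all $a_v,b_v$ are nonzero and, for every $I$,
\[
 \dim\mathcal N_I(\G_1)\le3|V\setminus O|+\sum_{i\notin I}t_i .
\]
\end{lem}
\begin{proof}
Let $\G_0$ have generic constant weights, and add three weak poles to each edge. It suffices to bound the dimension of the limit of $\mathcal N_I(\G_\eps)$, and then to take $\G_1=\G_\eps$ for a generic $\eps$.

Let $\delta=\delta(0)$ belong to the limit. Then $f_e\in\Lau$ and $g_v\in\operatorname{span}\{1,s\}$. Since the weights of $\G_0$ are constant, the variation of any function of the weights lies in $\Lau$. It is identically zero if it vanishes at three points.

\emph{Normalization.} Every hidden node has an outgoing edge. So \eqref{eq:test} gives $\delta b_u=\gamma_ub_u$ with $\gamma_u\in\Lau$, and $\gamma_u=0$ on $O$. Subtract from $\delta(\eps)$ the corresponding gauge variation of $\G_\eps$. The resulting \emph{normalized} limit satisfies
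\begin{equation}\label{eq:normal}
 \delta b_u=0\ \text{ for all }u,\qquad \delta a_v\wedge a_v=0\ \text{ if $v$ has a parent}.
\end{equation}
For $i\in I$, take the coefficient of $\eps$ in $\delta(\eps)b_i\wedge b_i=0$. By \eqref{eq:principal} and \eqref{eq:normal}, at every new pole,
\begin{equation}\label{eq:second}
 \big[(\delta+\alpha)(R_{iw^+}R_{w^-O^*})\big](\zeta)\wedge b_i=0 .
\end{equation}

\emph{The rows of $\Phi$ indexed by $I$.} Let $w$ be the mirror of an edge $u\to v$. Equation \eqref{eq:direction} reads $(\delta+\alpha)(b_u^*a_v^*)=0$, so $(\delta+\alpha)a_v^*=0$ at $\zeta$. Then \eqref{eq:second} becomes $\delta\Phi_{iu}(\zeta)\,a_v^*\wedge b_i=0$. By Lemma~\ref{lem:graph}(a), $\delta\Phi_{iu}$ vanishes at three points. This covers every hidden $u$, and \eqref{eq:normal} covers the measured ones. Hence
\begin{equation}\label{eq:rows}
 \delta\Phi_{iu}=0\qquad(i\in I,\ u\in V).
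\end{equation}

\emph{Opposite edges.} Suppose that $i,v\in I$ are joined in both directions. We claim that
\begin{equation}\label{eq:two}
 \delta H_{vi}=0\ \text{ if $i$ is the only parent of $v$},\qquad
 \delta(T_{iv}/T_{vv})=0\ \text{ otherwise}.
\end{equation}
In the first case, $\Phi(\I-H)^*=T\Sigma$ gives $\varphi_va_v=b_v^*-H_{vi}^*b_i^*$. Apply $\delta$ and use \eqref{eq:normal} to get $(\delta H_{vi}^*)\,b_i^*\wedge a_v=0$. Lemma~\ref{lem:graph}(a) gives the claim. In the second case, take $w=(u\to v)$ with $u\ne i$. For $x\in\{i,v\}$, equation \eqref{eq:second} gives $[(\delta+\alpha)T_{xv}](\zeta)\,b_u\wedge b_x=0$, and $b_u\wedge b_x\neq0$. So $\delta(T_{iv}/T_{vv})$ vanishes at three points.

\emph{Counting.} The functions $f_e$ with tail outside $I$ and $g_v$ with $v\notin I$ have $\sum_{i\notin I}t_i$ coefficients. It remains to prove that a normalized $\delta$ is zero when these vanish.

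Fix $z$, and collect the values $f_e(z)$ and $f_e(1/z)$ in matrices $F$ and $\tilde F$ with the pattern of $H$. Equations \eqref{eq:rows} and \eqref{eq:two}, at $z$ and $1/z$, form a linear system in the remaining unknown values. Its coefficients are rational in the constant weights and regular at $H=0$, $\Sigma=\I$. So it suffices to prove injectivity there. At that point,
\[
 \delta\Phi=F+\tilde F^T+\operatorname{diag}(g_v),\qquad \delta(T_{iv}/T_{vv})=F_{iv}.
\]
Hence $g_i=0$ and $F_{ui}+\tilde F_{iu}=\tilde F_{ui}+F_{iu}=0$ for $i\in I$ and $u\ne i$. This annihilates the unknowns on every edge that is not part of a pair of opposite edges inside $I$. For such a pair, \eqref{eq:two} annihilates the unknowns on one edge, and hence on the other.
\end{proof}

We use Rado's theorem in its defect form \cite{Rad42,Per69}. \emph{Let $S_1,\dots,S_t$ be nonempty subsets of a finite-dimensional vector space. Suppose that, for every $J\subseteq\{1,\dots,t\}$, the span of $\bigcup_{j\in J}S_j$ has codimension at most $t-|J|$. Then one vector can be chosen from each $S_j$ so that the chosen vectors span the space.}

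\begin{theo}\label{thm:kernel}
Under \eqref{H}, every element of $\mathcal N(\G)$ is a gauge variation.
\end{theo}
\begin{proof}
By semicontinuity of rank, it suffices to find one network of the given structure with $\dim\mathcal N=3|V\setminus O|$.

Let $\G_1$ be given by Lemma~\ref{lem:three}, and let $U$ be the quotient of $\mathcal N(\G_1)$ by the gauge variations. For hidden $i$, let $S_i$ be the set of linear functionals on $U$ given by the entries of $(\delta b_i\wedge b_i)(\rho)$, with $\rho$ outside a finite set. The common kernel of the $S_i$ with $i\in I\setminus O$ is the image of $\mathcal N_I(\G_1)$. Its dimension is at most $\sum_{i\notin I}t_i$. Apply Rado's theorem in the dual of $U$, with $t_i$ copies of $S_i$. It gives $t_i$ points for each hidden $i$ such that the corresponding tests vanish simultaneously only on gauge variations. This is an open condition on the points, so they can be taken generic.

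Since $t_i\le5\out(i)$ and $d_e-3\ge5$, these points can be added as weak poles to the edges leaving $i$ without exceeding the prescribed orders. Add further weak poles to links and noises until all orders are reached. By Lemma~\ref{lem:weak} and \eqref{eq:test}, the limit of the resulting spaces $\mathcal N$ consists of gauge variations of $\G_1$. This proves the assertion.
\end{proof}

\section{Locality in frequency}\label{sec:locality}
In this section and the next, $\G$ satisfies \eqref{H}, and $\G'$ is any network with the same $\Phi_O$ and $p(\G')\le p(\G)$. Primes refer to $\G'$, and $\mu_\lambda$ always denotes a gain of $\G$.

Derivations of $\C$ over $\Qb$ act on $\C(z)$ through the coefficients. Two standard facts are used. A derivation can be prescribed arbitrarily on algebraically independent elements. A number is algebraic over a subfield if it is annihilated by every derivation that annihilates the subfield.

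First, the competing network is shown to be generic as well.

\begin{lem}\label{lem:generic}
After a rescaling of the hidden signals of $\G'$, its links and noise spectra can be written as fractions $n'/q'$ whose coefficients are all algebraically independent. Moreover $N'=N$ and $|E'|=|E|$.
\end{lem}
\begin{proof}
If a gauge variation of $\G$ is ordinary, then each $\gamma_j-\gamma_i$ along an edge is regular at $0$ and $\infty$, so all $\gamma_v$ are constant. By Theorem~\ref{thm:kernel}, the map from the coefficients to $\Phi_O$ has a differential of rank $p(\G)$. Hence the field generated by the coefficients of $\Phi_O$, in lowest terms with monic denominators, has transcendence degree $p(\G)$.

Write the links and noise spectra of $\G'$ as coprime fractions. They have $p(\G')+r$ coefficients, where $r=|V'\setminus O|+|E'|+|V'|$. Rescale each hidden signal and each pair $(n',q')$, using $r$ numbers that are algebraically independent over all previous coefficients. These numbers can be recovered from the old and the new coefficients together. So the field generated by the new coefficients has transcendence degree at least $r$ over the field of $\Phi_O$, which it contains. Therefore $p(\G')=p(\G)$, and the new coefficients are algebraically independent.

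Lemma~\ref{lem:poles} now gives $N'=N$, and \eqref{eq:p} gives $|E'|=|E|$.
\end{proof}

The next lemma is the reason for introducing extended variations. It states that the gains of $\G$ at one frequency depend only on the weights of $\G'$ at that frequency.

\begin{lem}\label{lem:local}
Let $z_0\ne0,\pm1$ be neither a zero nor a pole of a weight of either network. Then $\mu_\lambda(z_0)$ is algebraic over the field generated by $\Qb$, $z_0$ and the values $h'_w(z_0)$.
\end{lem}
\begin{proof}
Let $D$ be a derivation annihilating this field, and let $s_0=z_0+1/z_0$. For an edge $e$ of $\G'$, the function $DH'_e\in q_e'^{-2}\mathcal P_{2d'_e}$ vanishes at $z_0$ and $1/z_0$. Since $(z-z_0)(z-1/z_0)=z(s-s_0)$, the quotient $DH'_e/(s-s_0)$ lies in the same space. The same holds for the noise spectra. These quotients form an ordinary variation of $\G'$. By Lemma~\ref{lem:generic}, this variation is induced by a derivation $D_1$. The chain rule in $\G'$ gives
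\[
 D\Phi_O=(s-s_0)D_1\Phi_O .
\]
Both derivations also induce ordinary variations of $\G$. Hence $D-(s-s_0)D_1$ induces an element of $\mathcal N(\G)$, which is a gauge variation by Theorem~\ref{thm:kernel}. So $D\mu_\lambda=(s-s_0)D_1\mu_\lambda$. Evaluation at $z_0$ gives $D(\mu_\lambda(z_0))=0$.
\end{proof}

Call a wire of $\G'$ \emph{frozen} if it is a link wire of order at most two or a white noise wire, and \emph{active} otherwise. Let $\F\subset\C$ be the algebraic closure of the field generated by the coefficients of the frozen wires. The list $\xi$ of the remaining coefficients of $\G'$ is algebraically independent over $\F$.

To each active wire $w$ associate the pair $X_w$ formed by its numerator and denominator. These are evaluated at $z$ for a wire $e$, at $1/z$ for its mirror, and at $s$ for a noise wire. The entries of $X=(X_w)$ are linearly independent linear forms in $\xi$ over $\Q(z)$. Thus they are algebraically independent over $\F(z)$, and so are the active weights $h'_w$.

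\begin{lem}\label{lem:rational}
Every $\mu_\lambda$ is a rational function of the active weights $h'_w$, with coefficients in $\F(z)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:local} at infinitely many rational points, the coefficients of $\mu_\lambda$ generate a finite extension $L$ of $\F(\xi)$. Distinct conjugates of $\mu_\lambda$ over $\F(\xi)$ take distinct values at all but finitely many points. Choose two such points $z_1,z_2\in\Q$, allowed in Lemma~\ref{lem:local}, with $z_2\ne z_1^{\pm1}$. Then $L=\F(\xi)(\mu_\lambda(z_l))$ for $l=1,2$.

Active links have order at least three and active noises have order at least one. So the linear forms in $X_1:=X(z_1)$ and $X_2:=X(z_2)$ are jointly independent. Complete them by a list $Y$ to a system of linear coordinates for $\xi$. Let $\F_l$ be the algebraic closure of $\F(X_l)$. Lemma~\ref{lem:local} gives
\[
 L\subseteq\F_1(X_2,Y)\cap\F_2(X_1,Y).
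\]
The fields $\F_1$ and $\F_2(Y)$ are algebraically independent over the algebraically closed field $\F$, hence linearly disjoint. So every automorphism of $\F_1$ over $\F(X_1)$ extends to their compositum by the identity on $\F_2(Y)$. These extensions fix $\F_2(X_1,Y)$, and their fixed field in $\F_1(X_2,Y)$ is $\F(\xi)$. Thus $L=\F(\xi)$, and $\mu_\lambda\in\F(z,\xi)$.

Lemma~\ref{lem:local}, with $z_0$ transcendental over all coefficients, shows that $\mu_\lambda$ is algebraic over the field generated by $\F(z)$ and the active weights. Since $\F(z,\xi)$ is a purely transcendental extension of that field, the assertion follows.
\end{proof}

\section{Uniqueness of the reconstruction}\label{sec:unique}
The gains will now be factored in the polynomial ring $\F(z)[X]$. An element of this ring is called \emph{homogeneous} if it is homogeneous in each pair $X_w$ separately, and $\deg_w$ denotes its degree in that pair. Each element is also a rational function of $z$ with complex coefficients. Its zeros in $\C\setminus\F$ are called \emph{moving}, and the same term is used for the zeros and poles of fractions.

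\begin{lem}\label{lem:moving}
Let $P\ne0$ be homogeneous. Put $\ell_w=1$ if $w$ is a link wire and $P$ involves both $X_w$ and $X_{w^*}$, and $\ell_w=0$ otherwise. Then $P$ has at least
\[
 \sum_{w\ \mathrm{active}}(d'_w-\ell_w)\deg_wP
\]
moving zeros, counted with multiplicity. An irreducible homogeneous $P$ has at least one moving zero, and its moving zeros are simple. Two non-associated irreducible homogeneous elements have no moving zero in common.
\end{lem}
\begin{proof}
Write $P=c(z)\hat P(z,\xi)$, where $c\in\F(z)$ and $\hat P\in\F[z,\xi]$ has no nonconstant factor in $\F[z]$. Since $\xi$ is algebraically independent, the number of moving zeros is $\deg_z\hat P$. This degree cannot increase when $\xi$ is specialized.

Specialize each active pair $(n',q')$ to $(g\tilde n,g\tilde q)$. Here $\tilde n,\tilde q$ are generic of degree $\ell_w$, and $g$ is generic of the complementary degree. By homogeneity, $P$ becomes the product of $P(\tilde X)$ and of the powers $g_w^{\deg_wP}$, where $g_w$ is $g$ evaluated at $z$, $1/z$ or $s$. The entries of $\tilde X$ that occur in $P$ are still algebraically independent over $\F(z)$, so $P(\tilde X)\neq0$. Each $g_w$ has $d'_w-\ell_w$ zeros outside $\F$. This proves the bound, which is positive when $P\notin\F(z)$.

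After a linear change of variables, $\F(z)[\xi]$ is a polynomial ring over $\F(z)[X]$. So non-associated irreducible elements $P$ give non-associated irreducible polynomials $\hat P$. They have positive degree in $z$, and by Gauss's lemma they remain irreducible and non-associated in $\F(\xi)[z]$. Hence they have simple zeros and no common zeros.
\end{proof}

The next lemma matches the links of the two networks. Let $\K$ be the field generated over $\F(z)$ by the noise spectra of $\G'$.

\begin{lem}\label{lem:match}
All link wires of $\G'$ are active. There are a bijection $\sigma$ from them to the link wires of $\G$, commuting with the mirror, and a weighting $\psi$ gauge equivalent to $h$, with the following properties.
\begin{itemize}
\item For each link wire $w$ of $\G'$, $\psi_{\sigma(w)}$ is a nonconstant M\"obius function of $h'_w$ with coefficients in $\F(z)$.
\item The values of $\psi$ on the noise wires belong to $\K$.
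\end{itemize}
\end{lem}
\begin{proof}
In this proof $r$ denotes a wire of $\G$, and $w$ an active wire of $\G'$.

\emph{Factorization.} By Lemma~\ref{lem:rational}, each $\mu_\lambda$ is a fraction of degree zero in every pair $X_w$, so its irreducible factors are homogeneous. Let $P$ be such a factor, with a moving zero $\zeta$. By Lemma~\ref{lem:moving}, its exponent in $\mu_\lambda$ is $\ord_\zeta\mu_\lambda$. Since $\G$ is generic, at most one wire has a zero or pole at $\zeta$, and it is simple. So this exponent, as a function of $\lambda$, equals $\lambda_r$ or $-\lambda_r$ for some $r$. By Lemma~\ref{lem:graph}(b), these functions of $\lambda$ are nonzero and pairwise distinct.

Let $P_r$ be the product of the factors with exponent $\lambda_r$, and $Q_r$ the product of those with exponent $-\lambda_r$. The moving zeros of $P_r$ and $Q_r$ are simple, and they are respectively the moving zeros and the moving poles of $h_r$. The map $\lambda\mapsto\mu_\lambda\prod_r(Q_r/P_r)^{\lambda_r}$ is a homomorphism from the flows to $\F(z)^\times$. The flows form a direct summand of the lattice of integer vectors, so this map equals $\lambda\mapsto\prod_rc_r^{\lambda_r}$ for some $c_r\in\F(z)^\times$. Then
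\[
 \psi_r:=c_rP_r/Q_r
\]
has the same gains as $h$, and is gauge equivalent to it.

\emph{Denominators.} Consider the two homogeneous fractions
\[
 \det(\I-A)\prod_rQ_r\qquad\text{and}\qquad\det(\I-A')\prod_wq'_w ,
\]
where $q'_w$ is the second entry of $X_w$. Both determinants have degree zero in every pair; the first is a polynomial in the gains of cycles. By Lemma~\ref{lem:poles}, both fractions have no moving poles, and their moving zeros are simple and equal to the moving poles of $\Phi_O$. By Lemma~\ref{lem:moving}, their ratio lies in $\F(z)$. Comparing degrees gives
\[
 \sum_r\deg_wQ_r=1\qquad\text{for every active }w .
\]
Let $\sigma(w)$ be the unique $r$ with $\deg_wQ_r=1$. The substitution $z\mapsto1/z$ exchanges $X_w$ with $X_{w^*}$, and $Q_r$ with an associate of $Q_{r^*}$. So $\sigma$ commutes with the mirror. In particular, it sends noise wires to noise wires.

\emph{Counting the links.} Let $n_0$ be the number of link wires of $\G$ outside the image of $\sigma$. Let $n_1$ be the number of active link wires sent to noise wires, and $n_2$ the number of frozen link wires. Since $|E'|=|E|$,
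\[
 n_1+n_2\le n_0 .
\]
Apply Lemma~\ref{lem:moving} to each $Q_r$. A link wire and its mirror can occur in the same $Q_r$ only if $r$ is a noise wire. Also $d_r\ge8$ for the $n_0$ link wires outside the image. Therefore
\[
 \sum_wd'_w-n_1+8n_0\ \le\ N\ =\ N'\ \le\ \sum_wd'_w+2n_2 .
\]
So $8n_0\le n_1+2n_2\le2n_0$, and $n_0=n_1=n_2=0$. Thus $\sigma$ is a bijection on link wires, and $N=\sum_wd'_w$.

\emph{Numerators.} For each $w$, the vector $(\deg_wP_r-\deg_wQ_r)_r$ is orthogonal to all flows, so it is a gradient. Let $S$ be the set of $w$ for which it is nonzero; this set is invariant under the mirror. For $w\in S$, Lemma~\ref{lem:graph}(b) gives $\sum_r\deg_wP_r\ge2$. For $w\notin S$, the pair $X_w$ occurs only in $P_{\sigma(w)}$, with degree one and with $\ell_w=0$. Lemma~\ref{lem:moving}, applied to each $P_r$, gives
\[
 N\ \ge\ \sum_{w\notin S}d'_w+\sum_{w\in S,\ \mathrm{link}}2(d'_w-1)+\sum_{w\in S,\ \mathrm{noise}}2d'_w .
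\]
Each term in the last two sums exceeds $d'_w$. Since $N=\sum_wd'_w$, the set $S$ is empty.

For a link wire $w$, the elements $P_{\sigma(w)}$ and $Q_{\sigma(w)}$ are therefore coprime linear forms in $X_w$. For a noise wire $r$, the elements $P_r$ and $Q_r$ have equal degrees and involve only noise pairs. This proves the assertion.
\end{proof}

The matching of the links extends to an isomorphism of the graphs.

\begin{lem}\label{lem:iso}
After a relabeling of the hidden nodes, $G'=G$, and $h'$ is gauge equivalent to $h$ over $\C(z)$.
\end{lem}
\begin{proof}
Write $\tau_w:=h'_w$ for the link wires of $\G'$. These are independent variables over $\K$. The equality of the measured spectra of $\psi$ and $h'$ is thus an identity in $\K(\tau)$.

\emph{Orientation.} Suppose that $\sigma$ sends an unstarred wire $e'=(i'\to j')$ to the mirror of $e=(i\to j)$. Differentiation in $\tau_{e'}$ shows that $R_{Oi^*}(\psi)$ is parallel to $a'_{j'}$. The latter does not depend on $\tau_{e'^*}$. On the other hand, $\psi_e$ is the only weight of $\psi$ that depends on $\tau_{e'^*}$. By \eqref{eq:R}, it follows that $R_{ii^*}\,R_{Oj}\wedge R_{Oi^*}=0$ for $\psi$, and hence for $h$. This says $\Phi_{ii}\,a_j\wedge b_i^*=0$, contrary to Lemma~\ref{lem:graph}(a). So $\sigma$ identifies $E'$ with $E$.

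For the rest of the proof, $H$, $T$, $a=T_{OV}$ and $\Sigma$ are formed from $\psi$. The matrices $\tilde H$, $\tilde T$ and $\tilde a$ are formed in the same way from the weights $\psi_{e^*}$ in place of $\psi_e$. The identity of the spectra reads
\[
 a\,\Sigma\,\tilde a^T=a'\,\Sigma'\,\tilde a'^T .
\]

\emph{Nodes.} On any graph with independent edge variables, the columns $a_v$ are linearly independent over the constants. Indeed, the monomial of a path from $v$ to $o\in O$ occurs in the power series of $T_{ov}$, and in no other $T_{ou}$. This applies to $a$, $a'$, $\tilde a$ and $\tilde a'$, because M\"obius substitutions are invertible. The first two depend only on the unstarred variables, and the last two only on the starred ones. So the identity above compares two minimal decompositions of one tensor over $\K$. Hence $|V'|=|V|$, and there are invertible matrices $C,\tilde C$ over $\K$ with
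\[
 a'=aC,\qquad\tilde a'=\tilde a\tilde C,\qquad C\Sigma'\tilde C^T=\Sigma .
\]
Differentiate $a'=aC$ in $\tau_e$. By \eqref{eq:R}, the row of $T'$ indexed by the tail of $e$ in $G'$ is proportional to the row of $TC$ indexed by its tail in $G$. The rows indexed by $O$ are equal. Every node is measured or is a tail, and distinct rows of an invertible matrix are not proportional. So there is a bijection of the nodes that fixes $O$ and preserves tails.

Use it to identify $V'$ with $V$. Then $TC=\Lambda T'$ with $\Lambda$ diagonal and $\Lambda_o=1$ on $O$. Equivalently, $C(\I-H')=(\I-H)\Lambda$. Let $j(e)$ and $j'(e)$ be the heads of $e$ in the two graphs. The $i$-th column reads
\begin{equation}\label{eq:column}
 C\Big(\one_i-\sum_e\tau_e\one_{j'(e)}\Big)=\Lambda_i\Big(\one_i-\sum_e\psi_e(\tau_e)\one_{j(e)}\Big),
\end{equation}
where $e$ runs over the edges leaving $i$. The analogous equation holds for $\tilde C$, with the same bijections.

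\emph{Heads.} We prove that $C$ and $\tilde C$ are diagonal. Since $\tilde C^T\Sigma^{-1}C=\Sigma'^{-1}$ is diagonal,
\begin{equation}\label{eq:orth}
 \begin{array}{l}
 \text{if $C\one_u$ and $\tilde C\one_u$ are multiples of $\one_j$,}\\
 \text{then row $j$ of $C$ and of $\tilde C$ vanishes outside column $u$.}
 \end{array}
\end{equation}
By \eqref{eq:column}, $\Lambda_i$ and each $\Lambda_i\psi_e(\tau_e)$ are affine in the variables of the edges leaving $i$.

Suppose first that $i$ is measured or has at least two children. Then $\Lambda_i\in\K$. In the first case $\Lambda_i=1$. In the second, if $\Lambda_i$ involved $\tau_f$, the coefficient of $\tau_f$ in $\Lambda_i\psi_e(\tau_e)$ would be nonconstant for $e\ne f$. So each $\psi_e$ is affine. The coefficient of $\tau_e$ in \eqref{eq:column} shows that $C\one_{j'(e)}$ is a multiple of $\one_{j(e)}$, and likewise for $\tilde C$. The constant term shows that $C\one_i$ is a combination of $\one_i$ and the $\one_{j(e)}$. Since $i\ne j'(e)$, \eqref{eq:orth} makes it a multiple of $\one_i$. The same holds for $\tilde C\one_i$.

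It remains to treat hidden nodes $i$ with one outgoing edge $e$. Use induction on the distance from $i$ to $O$ in $G'$. By induction, $C\one_{j'(e)}$ and $\tilde C\one_{j'(e)}$ are multiples of $\one_{j'(e)}$. By \eqref{eq:column}, $C\one_i$ and $C\one_{j'(e)}$ lie in the span of $\one_i$ and $\one_{j(e)}$. So $j'(e)=j(e)$, and \eqref{eq:orth} shows again that $C\one_i$ is a multiple of $\one_i$. The same holds for $\tilde C\one_i$.

Thus $C$ and $\tilde C$ are diagonal. Equation \eqref{eq:column} gives $j'(e)=j(e)$ for every edge, and $C=\Lambda$. The values $g_v=C_{vv}$ and $g_{v^*}=1/\tilde C_{vv}$ equal $1$ on the terminals and transform $h'$ into $\psi$.
\end{proof}

The main result can now be stated.

\begin{theo}\label{thm:main}
Let $\G$ be a generic network with at least two measured nodes, whose graph is unscreened and whose links have order at least eight. The noise spectra may have any orders. Then every network with the same measured spectrum and at most $p(\G)$ parameters is equivalent to $\G$. For each such structure, the coefficients for which this conclusion fails lie in a proper algebraic set.
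\end{theo}
\begin{proof}
By Lemma~\ref{lem:iso}, the graphs agree and $h_w=g_{w^+}h'_w/g_{w^-}$ with $g$ rational in $z$. At any $\zeta\in\C$, the vector $(\ord_\zeta h_w-\ord_\zeta h'_w)_w$ is the gradient of $\ord_\zeta g$. Both networks are generic, so it has at most two nonzero entries. By Lemma~\ref{lem:graph}(b) it is zero. Every vertex is connected to a terminal, so $g$ has no zeros or poles and is constant.

Comparing the wires $e$ and $e^*$ shows that $g_vg_{v^*}$ is the same at both ends of each edge, and hence equals $1$. Therefore $H_{ji}=g_jH'_{ji}/g_i$ and $\varphi_v=g_v^2\varphi'_v$. Together with the rescaling in Lemma~\ref{lem:generic}, this is a rescaling of the hidden signals. Its constants are ratios of products of links along paths to $O$, so they are real when both networks are real.

Only finitely many structures have at most $p(\G)$ parameters, by \eqref{eq:p} and $|V'|\le m+|E'|$. By the Tarski--Seidenberg theorem, the exceptional coefficients form a semialgebraic set. It contains no generic point, so it has empty interior and lies in a proper algebraic set.
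\end{proof}

\begin{cor}
A generic strongly connected network with links of order at least eight is, up to equivalence, the unique network with the fewest parameters that reproduces the spectrum of any two of its nodes.
\end{cor}
\begin{proof}
The only source component is $V$. It contains two measured nodes, so no node screens it.
\end{proof}

Among generic networks of the class considered here, no reference to parsimony is needed.

\begin{cor}
Two networks that satisfy \eqref{H} and have the same measured spectrum are equivalent.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main}, taking as $\G$ a network of the pair with the larger number of parameters.
\end{proof}

\section{A reconstruction algorithm and its robustness}\label{sec:algorithm}
Suppose that a bound $\bar p\ge p(\G)$ is known. Fix $2\bar p+1$ distinct roots of unity, and let $Y(\G)$ be the list of values of $\Phi_O$ at these points. Given an estimate $\hat Y$ and a threshold $\sigma_{thr}$, the following procedure selects a structure.

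\subsection*{\tt Reconstruction algorithm}
\begin{itemize}
\item[{\tt 1.}] List the structures with at most $\bar p$ parameters, by increasing number of parameters
\item[{\tt 2.}] For each structure in the list
\item[{\tt 3.}] \quad compute $\inf\|\hat Y-Y(\G')\|$ over the networks $\G'$ with that structure
\item[{\tt 4.}] \quad if the infimum is at most $\sigma_{thr}$, return the structure
\end{itemize}
Step {\tt 3} is a semialgebraic problem. The procedure is finite, but it is exhaustive and is not meant for large networks.

\begin{cor}
Under \eqref{H}, there is $\sigma_0>0$, depending on $\G$, such that the algorithm returns the true graph and orders, up to the labels of the hidden nodes, whenever
\[
 \|\hat Y-Y(\G)\|\le\sigma_{thr}<\sigma_0 .
\]
\end{cor}
\begin{proof}
The true structure passes the test. It suffices to show that $Y(\G)$ is outside the closure of the values attained by any other structure with at most $p(\G)$ parameters.

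By Lemma~\ref{lem:poles}, all the spectra involved have entries of order at most $\bar p$, so they are determined by their values at $2\bar p+1$ points. In particular, $Y(\G)$ has transcendence degree $p(\G)$, as $\Phi_O$ does. The values attained by the complex networks of a competing structure form a constructible set $Z$, defined over $\Qb$, of dimension at most $p(\G)$. The set $\overline Z\setminus Z$ is defined over $\Qb$ and has smaller dimension, so it does not contain $Y(\G)$. The proof of Theorem~\ref{thm:main} allows complex competitors, so $Y(\G)\notin Z$ either.
\end{proof}
Hence any consistent spectral estimator, used with a threshold that decreases slowly enough, recovers the whole graph with probability tending to one. No lower bound on $\sigma_0$ is given. It must be small when some part of the network has little influence on the sensors.

\section{Conclusions}
For generic links of finite order at least eight, the number of sensors needed to determine a strongly connected network is exactly two. It does not depend on the size of the network, on its degrees or on its loops. The hidden nodes, the directions of the links and all the dynamics are encoded in second-order statistics, and no excitation is required.

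The theorem has limits. The order eight comes from the proof, and the best bound lies between two and eight. Causal stable networks form an open set of coefficients, so almost all of them are covered, but strictly causal links form a set of measure zero and are not. The condition on the source components cannot be dropped, although it is not claimed to be necessary for every graph. Efficient algorithms and bounds on the amount of data remain open.

\begin{thebibliography}{99}
\bibitem{MatInn10} D.~Materassi and G.~Innocenti, ``Topological identification in networks of dynamical systems,'' \emph{IEEE Trans. Automat. Control}, vol.~55, 2010.
\bibitem{MatSal12} D.~Materassi and M.~V. Salapaka, ``On the problem of reconstructing an unknown topology via locality properties of the Wiener filter,'' \emph{IEEE Trans. Automat. Control}, vol.~57, 2012; arXiv:1004.0273.
\bibitem{TalDek20} S.~Talukdar, D.~Deka, H.~Doddi, D.~Materassi, M.~Chertkov, and M.~V. Salapaka, ``Physics informed topology learning in networks of linear dynamical systems,'' \emph{Automatica}, vol.~112, 2020.
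\bibitem{DimMat21} M.~Dimovska and D.~Materassi, ``A control theoretic look at Granger causality: extending topology reconstruction to networks with direct feedthroughs,'' \emph{IEEE Trans. Automat. Control}, vol.~66, 2021.
\bibitem{HayYua17} D.~Hayden, Y.~Yuan, and J.~Gon\c{c}alves, ``Network identifiability from intrinsic noise,'' \emph{IEEE Trans. Automat. Control}, vol.~62, 2017.
\bibitem{TalDek18} S.~Talukdar, D.~Deka, M.~Chertkov, and M.~V. Salapaka, ``Topology learning of radial dynamical systems with latent nodes,'' arXiv:1803.02793, 2018.
\bibitem{SepMat20} F.~Sepehr and D.~Materassi, ``Blind learning of tree network topologies in the presence of hidden nodes,'' \emph{IEEE Trans. Automat. Control}, vol.~65, 2020.
\bibitem{ZorSep16} M.~Zorzi and R.~Sepulchre, ``AR identification of latent-variable graphical models,'' \emph{IEEE Trans. Automat. Control}, vol.~61, 2016.
\bibitem{VeeDod22} M.~S. Veedu, H.~Doddi, and M.~V. Salapaka, ``Topology learning of linear dynamical systems with latent nodes using matrix decomposition,'' arXiv:1912.07152.
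\bibitem{GeiZha15} P.~Geiger, K.~Zhang, M.~Gong, D.~Janzing, and B.~Sch\"olkopf, ``Causal inference by identification of vector autoregressive processes with hidden components,'' in \emph{Proc. ICML}, 2015.
\bibitem{SalEte18} S.~Salehkaleybar, J.~Etesami, N.~Kiyavash, and K.~Zhang, ``Learning vector autoregressive models with latent processes,'' in \emph{Proc. AAAI}, 2018.
\bibitem{ReiWah24} N.-D. Reiter, J.~Wahl, A.~Gerhardus, and J.~Runge, ``Causal inference on process graphs, part II: causal structure and effect identification,'' arXiv:2406.17422, 2024.
\bibitem{GilLi26} J.~Gill and J.~S. Li, ``Output-equivalent linear dynamical systems and their implications for network identification,'' arXiv:2612.13989, 2026.
\bibitem{HenGev19} J.~M. Hendrickx, M.~Gevers, and A.~S. Bazanella, ``Identifiability of dynamical networks with partial node measurements,'' \emph{IEEE Trans. Automat. Control}, vol.~64, 2019.
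\bibitem{Han26} A.~Hansson, ``Generic local identifiability does not imply generic global identifiability in linear dynamic networks,'' arXiv:2610.18228, 2026.
\bibitem{SulTal10} S.~Sullivant, K.~Talaska, and J.~Draisma, ``Trek separation for Gaussian graphical models,'' \emph{Ann. Statist.}, vol.~38, 2010.
\bibitem{AmeDet20} C.~Am\'endola, P.~Dettling, M.~Drton, F.~Onori, and J.~Wu, ``Structure learning for cyclic linear causal models,'' in \emph{Proc. UAI}, 2020.
\bibitem{ChiOtt12} L.~Chiantini and G.~Ottaviani, ``On generic identifiability of 3-tensors of small rank,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~33, 2012.
\bibitem{GraHar03} T.~Graber, J.~Harris, and J.~Starr, ``Families of rationally connected varieties,'' \emph{J. Amer. Math. Soc.}, vol.~16, 2003.
\bibitem{Cox95} D.~A. Cox, ``The homogeneous coordinate ring of a toric variety,'' \emph{J. Algebraic Geom.}, vol.~4, 1995.
\bibitem{Rad42} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.
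\bibitem{Per69} H.~Perfect, ``A generalization of Rado's theorem on independent transversals,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~66, 1969.
\end{thebibliography}

\end{document}
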